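# Comparing Monte Carlo and Newtonian dynamics of a silica melt at all temperatures and system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthier found numerically that single-atom Monte Carlo moves reproduce the slow Newtonian dynamics of a silica melt between 6100 K and 2750 K. We derive bounds that extend this comparison to every temperature, system size and Monte Carlo step length. They apply to any potential with a bounded dynamical matrix, including a regularized BKS model, and their constants do not depend on the number of atoms. For strictly Newtonian dynamics, the optimal transition-state rate for breaking a bond lies, up to explicit factors, between the Monte Carlo rate and that rate multiplied by the square root of the Monte Carlo transition path time. With an arbitrarily weak thermostat, every time-averaged correlator lies between two rescaled copies of its Monte Carlo counterpart. Activation energies are then equal if the step scales as $\sqrt T$. At fixed step they differ by at most the highest barrier that one atom can jump in one move. Examples show that these restrictions are necessary.

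## I. Introduction

A simulation of a viscous liquid requires a rule for moving the atoms as well as an energy function. Rules that preserve the Boltzmann distribution share the same structure, but they need not share the same relaxation. It is therefore remarkable that they appear to do so near the glass transition.

For a Lennard-Jones mixture, agreement with Newtonian dynamics (ND) was found for Langevin [1], Brownian [2] and Monte Carlo (MC) dynamics [3]. Berthier [4] extended it to the BKS model of silica [5]. He used single-atom moves in a cube of side 0.65 Å and mostly 1008 atoms. One conversion factor, 0.31 fs per sweep, superposed the MC and ND relaxation times and diffusion constants from 6100 K to 2750 K. Recent numerical work has explored a broader equivalence under reparametrization of time, and its limits [6]. Theoretical support comes from the mode-coupling approximation [7] and from infinite dimensions [8].

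Rigorous comparisons cover parts of the problem. Metropolis dynamics becomes Brownian when the step vanishes [9]. Langevin and Brownian dynamics can be compared through variational and hypocoercive estimates [10,11], and inertia can at best reduce a global relaxation time to its square root [12]. Spectral gaps of coordinate-wise samplers have been bounded under convexity [13,14] or through conductance [15]. Closest to our first step, Andrieu and Power [16] bound a Metropolis chain from below by a Brownian resolvent. Their chain moves all coordinates at once, and the constants depend on the dimension.

Three difficulties separate these results from silica. First, the MC step is large, so no expansion in the step applies. Second, the energy is not convex and the number of atoms $N$ is macroscopic, so we need bounds on individual correlators that are uniform in $N$. Third, ND has no noise, and a square-root bound cannot identify an activation energy. We address all three analytically and report no simulations.

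Section II defines the model and the dynamics. Section III compares MC dynamics with thermostatted molecular dynamics (MD). Section IV treats strictly Newtonian dynamics, and Sec. V summarizes what is and is not established.

## II. Monte Carlo and molecular dynamics for silica

We consider $N$ atoms of masses $m_i$ in a periodic cubic box, with a smooth energy $V$, and set $k_B=1$. We use the coordinates $y_i=\sqrt{m_i/T}\,\mathbf r_i$ and write $U=V/T$. The equilibrium density is $\mu\propto e^{-U}$, the velocities $v=\dot y$ are standard Gaussian variables, and Newton's equation reads $\dot v=-\nabla U$. Brackets and norms denote canonical averages.

The matrix $\nabla^2U$ is the usual dynamical matrix. Our only assumption is that, in all configurations,

$$-\Omega^2\le\nabla^2U\le\Omega^2 . \tag{1}$$

The potential of Ref. [4] is the BKS potential with the Coulomb term truncated at $r_c=10.14$ Å [17]. It violates Eq. (1) because it diverges at contact and because arbitrarily many atoms can gather within the cutoff. We therefore modify it at short distances, and round it at its cutoffs, to obtain smooth pair energies $\phi_{ij}$. We also saturate the energy of overcrowded atoms. Let $\theta(\mathbf r)$ be the sum of $\exp(-\sqrt{1+r^2/r_c^2})$ over periodic images, and set

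$$n_i=\sum_{j\ne i}\theta_{ij},\qquad u_i=\tfrac12\sum_{j\neq i}\phi_{ij},\qquad V=\sum_i\big[\chi(n_i)u_i+(1-\chi(n_i))u_*\big]. \tag{2}$$

Here $\theta_{ij}=\theta(\mathbf r_i-\mathbf r_j)$, and the smooth function $\chi$ equals 1 below $n_*$ and 0 above $n_*+1$. The constants $n_*$ and $u_*$ may be chosen far above any values met in the melt. Apart from the rounding, $V$ is then the BKS energy unless atoms overlap or crowd.

To check Eq. (1), differentiate along a displacement $\xi$ and put $q_i=\sum_j\theta_{ij}|\xi_i-\xi_j|^2$. The functions $\theta$ and $\phi$ and their first two derivatives are bounded by $C\theta$. Hence $|u_i|\le Cn_i$, the first derivatives of $n_i$ and $u_i$ are at most $C\sqrt{n_iq_i}$, and their second derivatives are at most $Cq_i$. The second derivative of the $i$th term of $V$ is thus at most $Cq_i$ if $n_i\le n_*+1$, and vanishes otherwise.

A ball of radius $r_c$ contains a bounded number of atoms with $n_i\le n_*+1$, since any two atoms in it have $\theta_{ij}\ge e^{-\sqrt5}$. The sum of $\theta_{ij}$ over such atoms $i$ is therefore bounded for each $j$, and the sum of their $q_i$ is at most $C\sum_j|\xi_j|^2$. So $\Omega$ is independent of $N$ and $T$.

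In MC dynamics each atom attempts a move at unit rate, so that time is counted in sweeps. The trial displacement is uniform in a cube of side $\delta$, no larger than the box, and is accepted with the Metropolis rule. In our coordinates the side is $\delta_i=\delta\sqrt{m_i/T}$. The generator $-G$ is defined by $\langle f,Gf\rangle=\mathcal E(f)=\sum_i\mathcal E_i(f)$, where

$$\mathcal E_i(f)=\frac1{2\delta_i^3}\int dy\int_{|u|_\infty<\delta_i/2}du\,\min[\mu(y),\mu(y')]\,[f(y')-f(y)]^2 \tag{3}$$

and $y'$ is $y$ with atom $i$ displaced by $u$.

MD has generator $H-S$, where $H=v\cdot\nabla-\nabla U\cdot\nabla_v$ is antisymmetric and $S$ is a thermostat of rate $\zeta$. We allow Langevin friction, or redrawing of one or all velocities at Poisson times. In each case $S$ is symmetric and acts only on velocities. It annihilates constants, satisfies $Sv=\zeta v$, and is at least $\zeta$ on functions of zero velocity average. The case $\zeta=0$ is ND with canonical initial conditions.

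Brownian dynamics serves as an intermediate. Its generator is $-L$, where $L=-\Delta+\nabla U\cdot\nabla=\sum_iL_i$ and $\langle f,Lf\rangle=\|\nabla f\|^2$.

It remains to quantify the effect of a finite step. Let $W\geq 0$ be the largest amount by which $V$, along the straight segment of a trial move, exceeds both of its end values. Equation (1) gives $W\le\frac3{32}m_{\max}\Omega^2\delta^2$. With $\delta_-$ and $\delta_+$ the smallest and largest $\delta_i$, we define

$$\ell=\min\Big(\frac{\delta_-}2,\frac1\Omega\Big),\quad c=36\Big(\frac{\delta_+}{\ell}\Big)^3,\quad \sigma_0=\frac{4\pi^2}{\ell^2}+2\Omega^2,\quad \Lambda=\frac{\delta_+^2}{24}e^{W/T}. \tag{4}$$

None of these constants grows with $N$. If $\delta\propto\sqrt T$, they are also bounded above and below independently of $T$.

## III. Analysis of averaged two-time correlators

For a real observable $A$ of the positions we study

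$$M(z)=z\int_0^\infty dt\,e^{-zt}\,\tfrac12\big\langle[A(t)-A(0)]^2\big\rangle . \tag{5}$$

If $A$ is centred and normalized, $\bar C(t)=1-M(1/t)$ is its correlator averaged over an exponential time window of width $t$. The relaxation time $\tau$, defined as the time integral of the correlator, follows from $M(z)=1-z\tau+o(z)$.

Adding the results for $\cos(\mathbf q\cdot\mathbf r_j)$ and $\sin(\mathbf q\cdot\mathbf r_j)$ gives the self-intermediate scattering function. Dividing by $q^2$ and letting $q\to0$ gives the mean-squared displacement, for which $D=\lim_{z\to0}zM(z)$. Small $q$ are made available by unfolding the coordinates to a multiple of the box while keeping $V$ periodic, which changes none of our constants. The same device allows positions to be measured from the centre of mass.

For a reversible dynamics, with $X=G$ or $L$,

$$M(z)=\Big\langle A,\frac X{z+X}A\Big\rangle=\min_f\Big[\|A-f\|^2+\frac{\langle f,Xf\rangle}{z}\Big]. \tag{6}$$

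Thus $M$ increases with $X$ and decreases with $z$. The discrete-time algorithm of Ref. [4] gives the same expression when the exponential window is replaced by a geometric one.

We also use Bochner's identity, obtained by integrating twice by parts:

$$\|Lg\|^2=\|\nabla^2g\|^2+\langle\nabla g\cdot\nabla^2U\,\nabla g\rangle . \tag{7}$$

Here $\|\nabla^2g\|^2$ is the mean sum of the squared entries. The identity holds for each $L_i$ with the $i$th diagonal blocks in place of the full matrices. Inequalities are proved for smooth functions and extended by density.

### A. Monte Carlo moves of finite length

**Theorem 1.** *For every $N$, $T$ and $\delta$,*

$$\frac1c\,\frac{L}{L+\sigma_0}\le G\le\Lambda L . \tag{8}$$

*Consequently, writing $M_B$ for the Brownian function,*

$$\frac{M_B(c\sigma_0s)}{1+cs}\le M_{MC}(s)\le M_B(s/\Lambda). \tag{9}$$

*Proof.* The upper bound is a standard comparison. At every point of a trial segment, $\min[\mu(y),\mu(y')]\le e^{W/T}\mu$. Also, $[f(y')-f(y)]^2$ is at most the average of $(u\cdot\nabla_if)^2$ along the segment. Each component of $u$ has variance $\delta_i^2/12$, so $\mathcal E_i(f)\le\Lambda\|\nabla_if\|^2$.

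The lower bound takes three steps. We argue by duality, as in Ref. [14], and use a smoothing kernel, as in Refs. [16,18]. Smoothing one atom at a time is what removes the dependence on $N$.

*Localizing one atom.* Freeze all atoms except $i$. Write $y$ for its position and $p(y)$ for its conditional density. Let

$$w(u)=\prod_{k=1}^3\frac2\ell\cos^2\frac{\pi u_k}\ell\quad\text{for }|u|_\infty<\ell/2,$$

and $w=0$ elsewhere. This is a probability density bounded by $8/\ell^3$. Under it, $\nabla\ln w$ has zero mean and covariance $4\pi^2/\ell^2$ times the identity.

Draw $u$ from $w$, independently of the configuration, and put $a=y-u$. For a smooth function $g$, define

$$R=L_ig-\nabla_ig\cdot\nabla\ln w(u).$$

Its mean given the configuration is $L_ig$. Its mean given $a$ and the frozen atoms is zero, because

$$R\,p(y)\,w(y-a)=-\nabla_y\cdot[p(y)\,w(y-a)\nabla_ig].$$

Let $\mathcal V_i(f)$ be the average of the variance of $f$ given $a$ and the frozen atoms. The Cauchy–Schwarz inequality yields

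$$\langle f,L_ig\rangle^2\le\mathcal V_i(f)\Big[\|L_ig\|^2+\frac{4\pi^2}{\ell^2}\|\nabla_ig\|^2\Big]. \tag{10}$$

*Comparing with Metropolis moves.* For given frozen atoms, the contribution to $\mathcal V_i(f)$ is $\frac12\iint J(y,y')[f(y)-f(y')]^2\,dy\,dy'$, with

$$J=p(y)p(y')\int da\,\frac{w(y-a)w(y'-a)}{Z(a)},\qquad Z(a)=\int du'\,p(a+u')w(u').$$

The kernel $J$ vanishes unless $|y-y'|_\infty<\ell\le\delta_i/2$, so it involves only allowed moves.

Put $F=\nabla_iU(y)$. Two points of the cube supporting $w$ are at most $\sqrt3\,\ell$ apart, and $\Omega\ell\le1$. Equation (1) therefore gives

$$Z(y-u)\ge e^{-3/2}\,p(y)\,e^{F\cdot u}\int du'\,e^{-F\cdot u'}w(u').$$

It follows that $\int du\,w(u)\,p(y)/Z(y-u)\le e^{3/2}$, however large the force. Hence $J\le 8e^{3/2}\ell^{-3}p(y')$. By symmetry, $p(y')$ can be replaced by $\min[p(y),p(y')]$. Since $8e^{3/2}<36$, comparison with Eq. (3) gives $\mathcal V_i(f)\le c\,\mathcal E_i(f)$.

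*Summing over atoms.* The diagonal blocks of $\nabla^2g$ are part of the full matrix. Applying Eq. (7) first to each $L_i$ and then to $L$, we obtain

$$\sum_i\|L_ig\|^2\le\|\nabla^2g\|^2+\Omega^2\|\nabla g\|^2\le\|Lg\|^2+2\Omega^2\|\nabla g\|^2 .$$

Equation (10) and the Cauchy–Schwarz inequality for the sum over $i$ now give

$$\langle f,Lg\rangle^2\le c\,\mathcal E(f)\,\langle g,L(L+\sigma_0)g\rangle .$$

The choice $g=(L+\sigma_0)^{-1}f$ proves Eq. (8).

Inserting the lower bound in Eq. (6) produces the operator $L/[(1+cs)L+c\sigma_0s]$. This is at least $(1+cs)^{-1}L/(L+c\sigma_0s)$, which proves the first half of Eq. (9). The second half is immediate. ∎

### B. Comparison to thermostatted molecular dynamics

The next lemma adapts the variational bound of Ref. [10] and the hypocoercive estimates of Ref. [11] to a single observable. We claim no novelty for its method. We give the proof because Sec. IV needs the case $\zeta=0$.

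**Lemma.** *For $\zeta\ge0$ and $z>0$, put $\sigma=z(z+\zeta)$ and $\eta=2z/(z+\zeta)$. Then*

$$\frac1{1+\eta}M_B\Big(\frac{\sigma+\eta\Omega^2}{1+\eta}\Big)\le M_{MD}(z)\le M_B(\sigma). \tag{11}$$

*Proof.* Let $K=z+S$, $A_z=(K-H)^{-1}A$ and $\hat C=\langle A,A_z\rangle$, so that $M_{MD}=\|A\|^2-z\hat C$. The antisymmetry of $H$ gives $\langle A_z,KA_z\rangle=\hat C$. For smooth test functions $F$ and $R$, polynomial in $v$, we then have

$$\langle A_z,(K+H)F\rangle=\langle A,F\rangle,\qquad\langle A_z,R\rangle^2\le\hat C\,\langle R,K^{-1}R\rangle .$$

First take $F=f(y)$ and $R=(K+H)F=zf+v\cdot\nabla f$. This gives

$$\langle A,f\rangle^2\le\frac{\hat C}{z+\zeta}\langle f,(\sigma+L)f\rangle .$$

The choice $f=(\sigma+L)^{-1}A$ proves the upper bound.

Next take $F=v\cdot\nabla g(y)$, which is orthogonal to $A$. Then $\hat C=\langle A_z,R\rangle$, where

$$R=A+(K+H)F=(A-Lg)+(z+\zeta)\,v\cdot\nabla g+Q,\qquad Q=v\cdot\nabla^2g\,v-\Delta g .$$

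Hence $\hat C\le\langle R,K^{-1}R\rangle$. The first two terms of $R$ are eigenfunctions of $K$, and all three are mutually orthogonal. The term $Q$ has zero velocity average and $\|Q\|^2=2\|\nabla^2g\|^2$. Using Eq. (7),

$$z\hat C\le\|A-Lg\|^2+\sigma\|\nabla g\|^2+\eta\big(\|Lg\|^2+\Omega^2\|\nabla g\|^2\big).$$

The choice $g=[(1+\eta)L+\sigma+\eta\Omega^2]^{-1}A$ proves the lower bound. ∎

We now eliminate the Brownian dynamics. Define two conversion factors between sweeps and physical time,

$$t_-=\frac\zeta{c\sigma_0},\qquad t_+=2\Lambda\Big(\zeta+\frac{\Omega^2}\zeta\Big). \tag{12}$$

**Theorem 2.** *For every observable, every $N$, $T$ and $\delta$, and $0<z\le\zeta$,*

$$\frac{M_{MC}(t_+z)}{1+2z/\zeta}\le M_{MD}(z)\le\Big(1+\frac{\zeta z}{\sigma_0}\Big)M_{MC}(t_-z). \tag{13}$$

*In particular, for normalized correlators and $t\ge1/\zeta$,*

$$\bar C_{MC}(t/t_-)-\frac\zeta{\sigma_0t}\le\bar C_{MD}(t)\le\bar C_{MC}(t/t_+)+\frac2{\zeta t},$$

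*and*

$$t_-\tau_{MC}-\frac\zeta{\sigma_0}\le\tau_{MD}\le t_+\tau_{MC}+\frac2\zeta,\qquad\frac{D_{MC}}{t_+}\le D_{MD}\le\frac{D_{MC}}{t_-}. \tag{14}$$

*Proof.* For $z\le\zeta$ we have $\zeta z\le\sigma\le2\zeta z$ and $\eta\le2z/\zeta$. Since $M_B$ decreases, the Lemma gives

$$\frac{M_B(t_+z/\Lambda)}{1+2z/\zeta}\le M_{MD}(z)\le M_B(c\sigma_0t_-z).$$

Equation (9) turns this into Eq. (13). The remaining statements follow from $M\le1$ for normalized correlators and from the limit $z\to0$. ∎

The single conversion factor measured in Ref. [4] is thus replaced by an interval. Its relative width obeys

$$\frac{t_+}{t_-}\le126\,e^{W/T}\Big(\frac{\delta_+}\ell\Big)^5\Big(1+\frac{\Omega^2}{\zeta^2}\Big), \tag{15}$$

however slow the liquid becomes.

### C. Activation energies, decoupling and mode-coupling exponents

Take first $\delta\propto\sqrt T$ and fixed $\zeta$. Then $t_\pm$ are bounded above and below independently of $T$ and $N$. The MC and MD Arrhenius plots of any slow relaxation time, or of $D$, stay within a strip of constant width down to $T=0$. The products $D\tau$ also agree within a constant factor. The two dynamics therefore have the same asymptotic activation energies and the same fractional Stokes–Einstein exponent, whenever these exist.

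At fixed $\delta$ and low temperature, $t_-\propto T^{3/2}$ and $t_+\propto e^{W/T}/T$. For an activated process with $E=\lim_{T\to0}T\ln\tau$, we find

$$E_{MD}-W\le E_{MC}\le E_{MD}. \tag{16}$$

Strong bonds can therefore never make single-atom moves exponentially slower than thermostatted MD. The statements about activation energies remain true if $\zeta$ vanishes as $e^{-o(1/T)}$. With redrawn velocities, the motion is then exactly Newtonian over a diverging number of vibrations.

The term $W$ in Eq. (16) cannot be removed. Place one atom in a box of side $\delta$, with the double well $V=\frac W2[1-\cos(4\pi x/\delta)]$. Trial positions are then uniform in the box. Since $\min(\mu,\mu')\ge\mu\mu'/\max\mu$, we have $\mathcal E(f)\ge C\sqrt T\,\mathrm{Var}f$, so $\tau_{MC}=O(T^{-1/2})$.

For $A\propto\cos(2\pi x/\delta)$, the Lemma gives $\tau_{MD}\ge\zeta\tau_B\ge\zeta\langle A,f\rangle^2/\|\nabla f\|^2$ for any $f$. Let $f$ equal $\pm1$ in the two wells and vary only near the barrier tops. Then $\tau_{MD}\ge e^{(W-o(1))/T}$, so $E_{MD}-E_{MC}=W$.

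This is a worst case. Let $W_i(y)\ge0$ be the largest excess of $V(y)$ over both ends of a trial segment of atom $i$ through $y$. The proof of Theorem 1 gives

$$\mathcal E(f)\le\frac{\delta_+^2}{24}\sum_i\big\langle e^{W_i/T}|\nabla_if|^2\big\rangle ,$$

and this is needed only for the Brownian minimizer $f$ of Eq. (6). Thus only barriers met where the slow variable changes contribute. A collective saddle, around which the energy is convex along each single-atom move, has $W_i=0$.

Finally, near any positive temperature the factors $t_\pm$ are bounded for every fixed $\delta$ and $\zeta$. Take $N\to\infty$ first. If either dynamics had a mode-coupling divergence $\tau\sim(T-T_c)^{-\gamma}$, the other would have the same $T_c$ and $\gamma$. By Eq. (13), they would also share the nonergodicity parameter and any critical exponent $a<1$, with power laws understood up to bounded factors. The existence of a true singularity, questioned in Ref. [4], cannot depend on the choice between them.

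## IV. Bond breaking in Newtonian dynamics

Theorem 2 is false without a thermostat. In the double well above, trajectories below the barrier never relax, while those above it are ballistic. Both $\tau$ and $D$ are infinite. A general result for ND must therefore take a different form. We obtain one for the elementary relaxation event in silica, the breaking of a Si–O bond.

Label the two atoms 1 and 2, and choose distances $d<d'$. Call the bond intact on $\mathcal I=\{r_{12}\le d\}$ and broken on $\mathcal B=\{r_{12}\ge d'\}$. In the MC dynamics, let $\nu$ be the number of transitions from $\mathcal I$ to $\mathcal B$ per sweep. Let $t_{tp}$ be the mean number of sweeps that such a transition spends between the two sets. Both can be measured in an MC run.

Let $h(y)$ be the probability that MC dynamics started at $y$ reaches $\mathcal B$ before $\mathcal I$. It satisfies $Gh=0$ outside the two sets, and it minimizes $\mathcal E$ among functions equal to 0 on $\mathcal I$ and 1 on $\mathcal B$. We use two identities of transition path theory [19]:

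$$\nu=\mathcal E(h),\qquad\nu\,t_{tp}=\langle h(1-h)\rangle . \tag{17}$$

The first follows by counting successful exits from $\mathcal I$, which gives $\nu=-\langle1_{\mathcal I},Gh\rangle=-\langle1-h,Gh\rangle$. The second holds because, by reversibility, $h(1-h)$ is the probability that a configuration lies on a transition path.

For ND we use the rate of variational transition state theory [20]. For a $C^1$ function $\psi$ with values in $[0,1]$, define

$$\Phi(\psi)=\langle(v\cdot\nabla\psi)_+\rangle=\frac{\langle|\nabla\psi|\rangle}{\sqrt{2\pi}},\qquad\epsilon(\psi)=\langle\psi1_{\mathcal I}+(1-\psi)1_{\mathcal B}\rangle .$$

Here $\Phi$ is the one-way crossing frequency of Newtonian trajectories, averaged over the level surfaces of $\psi$. The quantity $\epsilon$ is the weight that these surfaces leave on the wrong side. The optimal rate is

$$k=\inf_\psi\,[\Phi(\psi)+\Omega\,\epsilon(\psi)]. \tag{18}$$

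It controls the probability $P(t)$ that a Newtonian trajectory has the bond intact at time 0 and broken at time $t$. Indeed,

$$1_{\mathcal I}(0)1_{\mathcal B}(t)\le[\psi(t)-\psi(0)]_++\psi(0)1_{\mathcal I}(0)+[1-\psi(t)]1_{\mathcal B}(t).$$

Averaging gives $P(t)\le t\Phi+\epsilon$, and hence, at all times,

$$P(t)\le(t+1/\Omega)\,k . \tag{19}$$

**Theorem 3.** *For strictly Newtonian dynamics and every $N$, $T$ and $\delta$,*

$$\frac{\Omega}{6\Lambda\Omega^2+48}\,\nu\;\le\;k\;\le\;3\sqrt{c\sigma_0}\,\big(\sqrt{t_{tp}}+\sqrt c\big)\,\nu . \tag{20}$$

*Proof.* For the upper bound we build a Newtonian dividing surface from the MC dynamics. Passing between surface areas and diffusive rates by smoothing is an idea from Ledoux's proof of Buser's inequality [21].

The function $h$ need not be differentiable, so we set $g=\sigma_0(L+\sigma_0)^{-1}h$. By elliptic regularity and the maximum principle, $g$ is $C^1$ and takes values in $[0,1]$. Theorem 1 and Eq. (17) give

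$$\|g-h\|^2+\frac{\|\nabla g\|^2}{\sigma_0}=\Big\langle h,\frac L{L+\sigma_0}h\Big\rangle\le c\nu .$$

Choose $\psi=3g^2-2g^3$. Since $\psi\le3g^2$ and $1-\psi\le3(1-g)^2$,

$$\epsilon(\psi)\le3\|g-h\|^2\le3c\nu .$$

The map $x\mapsto x(1-x)$ has slope at most 1 in absolute value on $[0,1]$, and is bounded by $1/4$. Therefore

$$\|g(1-g)\|\le\|h(1-h)\|+\|g-h\|\le\tfrac12\sqrt{\nu t_{tp}}+\sqrt{c\nu}.$$

As $\nabla\psi=6g(1-g)\nabla g$, we obtain

$$\Phi(\psi)\le\frac6{\sqrt{2\pi}}\|g(1-g)\|\,\|\nabla g\|\le\nu\sqrt{c\sigma_0}\,\big(1.2\sqrt{t_{tp}}+2.4\sqrt c\big).$$

Finally, $3\Omega\le\frac12\sqrt{\sigma_0}$ by Eq. (4). Adding $\Omega\epsilon$ proves the upper bound.

For the lower bound, take any admissible $\psi$. Along Newtonian trajectories,

$$\tfrac12\langle[\psi(t)-\psi(0)]^2\rangle\le\tfrac12\langle|\psi(t)-\psi(0)|\rangle\le t\Phi .$$

For the observable $\psi$, this gives $M_{MD}(\Omega)\le\Phi/\Omega$. The Lemma with $\zeta=0$ and $z=\Omega$ then gives $M_B(\Omega^2)\le3\Phi/\Omega$. The minimizer $g$ in Eq. (6) thus satisfies

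$$\|g-\psi\|^2+\frac{\|\nabla g\|^2}{\Omega^2}\le\frac{3\Phi}\Omega .$$

Let $g'$ equal 0 on $\mathcal I$, 1 on $\mathcal B$ and $g$ elsewhere. Then $\|g'-g\|^2\le2\|g-\psi\|^2+2\epsilon$.

Moving an atom $i\neq1,2$ leaves $r_{12}$ unchanged, so $\mathcal E_i(g')\le\mathcal E_i(g)$. For $i=1,2$, the general bound $\mathcal E_i(f)\le2\|f\|^2$ gives $\mathcal E_i(g')\le2\mathcal E_i(g)+4\|g'-g\|^2$. By the minimizing property of $h$ and Theorem 1,

$$\nu\le\mathcal E(g')\le2\Lambda\|\nabla g\|^2+16\|g-\psi\|^2+16\epsilon\le\frac{6\Lambda\Omega^2+48}{\Omega}\,(\Phi+\Omega\epsilon).$$

Taking the infimum over $\psi$ completes the proof. ∎

The theorem identifies a condition under which inertia cannot lower an activation energy: the individual events must be brief, however rare they are. Suppose that $\ln(1+t_{tp})=o(1/T)$. By Eqs. (19) and (20), the Newtonian bond lifetime is then at least the MC lifetime $\mu(\mathcal I)/\nu$, up to a subexponential factor. This holds for any fixed step and uniformly in $N$. If $\delta\propto\sqrt T$, the rates $k$ and $\nu$ have exactly the same activation energy.

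This goes beyond a square-root bound, which would allow the activation energy to be halved. The square root now applies only to the duration of an event and not to the waiting time between events. The upper bound does not use the definition of the two sets, so long-lived intermediate states may be absorbed into either of them.

The factor $\sqrt{t_{tp}}$ is necessary. Take two free atoms in a box of large side $R$, with $d=R/10$ and $d'=R/5$. A trial function linear in $r_{12}$ gives $\nu\le C/R^2$. Since $\nu t_{tp}\le1/4$, the right side of Eq. (20) is $O(1/R)$. On the other hand, $P(t)$ is of order one at times of order $R$, so Eq. (19) gives $k\ge C'/R$. The upper bound is thus attained up to a constant, while $k/\nu$ diverges.

## V. Conclusion

We have turned the numerical correspondence of Ref. [4] into inequalities valid at all temperatures, system sizes and MC step lengths. With any nonzero thermostat they bound all time-averaged positional correlators from both sides. Without a thermostat they bound the optimal Newtonian crossing rate from both sides, and the actual probability of bond breaking from above. The common ingredient is Theorem 1, whose constants are independent of $N$ although the energy is not convex and the step is not small.

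The results have definite limits:

- They apply to BKS silica after the regularization in Eq. (2).
- The constants are far too loose to predict the measured 0.31 fs per sweep, and we have not evaluated $W$ or $t_{tp}$ for the melt.
- They do not cover the four-point susceptibility, which Ref. [4] found to depend on the dynamics.
- We have not proved that strictly Newtonian silica relaxes as fast as its crossing rate permits. The double-well example shows that this cannot follow from Eq. (1) alone, and requires information about recrossings in the melt.
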